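\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ann}{Assumption}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\I{\mathcal{I}}
\def\LL{\mathcal{L}}
\def\eps{\varepsilon}
\def\w{\widetilde}
\def\ux{\underline{x}}

\begin{document}
\title{Lower large deviations for supercritical branching processes in random environment without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(Z_n:n\geq0)$ be a supercritical branching process in an i.i.d.\ random environment, where extinction is allowed. Bansaye and B\"oinghoff found the exponential rate of decrease of $\P(1\leq Z_n\leq e^{\theta n})$ under several moment conditions. We prove that their formula holds for every supercritical process whose reproduction laws have finite means, and for every initial size. Neither Cram\'er's condition, nor an $L\log L$ condition, nor any control of the probability of having no child is needed.\\
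Under mild additional conditions, we also obtain exact equivalents of this probability on both sides of the phase transition and through the Gaussian window between them. In the B\"ottcher case, we give the doubly exponential rate when the reproduction laws are uniformly integrable.
\end{abstract}

\section{Introduction}
Branching processes in random environment (BPREs) go back to \cite{SW,AK}. They model a population with non-overlapping generations whose reproduction law changes randomly over time. A supercritical BPRE may be alive and yet much smaller than its typical size, because the environments have been poor or because the individuals have had unusually few children. This paper is concerned with the probability of that event.

Let $Q$ be a random probability measure on $\{0,1,2,\ldots\}$, with mean $m_Q=\sum_j jQ(j)$. The environment is a sequence $\mathcal E=(Q_1,Q_2,\ldots)$ of independent copies of $Q$. Given $\mathcal E$ and $Z_0,\ldots,Z_{n-1}$, the variable $Z_n$ is a sum of $Z_{n-1}$ independent variables with law $Q_n$. We write $\P_k$ and $\E_k$ when $Z_0=k$. The \textbf{associated random walk} is
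$$S_n=X_1+\cdots+X_n,\qquad X_i=\log m_{Q_i},$$
so that $\E_k[Z_n\,|\,\mathcal E]=ke^{S_n}$. We set $X=\log m_Q$. Our only standing assumption is that the process is supercritical:
\begin{equation}\label{standing}
0<m_Q<\infty\quad\text{a.s.},\qquad \E[X]\in(0,\infty].
\end{equation}

Lower deviations of Galton-Watson processes are known in great detail, see \cite{NV,FW}. In random environment, Bansaye and Berestycki \cite{BaBe} obtained the rate function when each individual has at least one child and the means and variances are bounded. Bansaye and B\"oinghoff \cite[Theorems 3.1 and 3.2]{BB13} allowed extinction. They assume that $\E[e^{-sX}]<\infty$ for some $s>0$, an $L\log L$ condition, and one of the following:
\begin{itemize}
\item $m_Q/(1-Q(0))$ has moments of all orders and $\log(1-Q(0))$ is integrable;
\item $\P(X<0)>0$, $X$ is not arithmetic, and $\sum_j j^2Q(j)/(m_Q+m_Q^2)$ is bounded.
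\end{itemize}
For processes without extinction, Grama, Liu and Miqueu \cite{GLM17}, following Huang and Liu \cite{HL}, used harmonic moments to reduce the first condition to one positive moment of $m_Q$, whose order depends on the process.

Exact equivalents are known in fewer cases. Denisov \cite{De1,De2} treated geometric reproduction laws. For general laws, Shklyaev \cite{Sh} obtained them under moment conditions in the first deviation zone, where the probability is comparable to that for the random walk. Equivalents of $\P_k(Z_n=j)$ are given in \cite{Bo} for linear fractional laws and in \cite{GLM23} for processes without extinction.

Weaker assumptions, finer asymptotics and the B\"ottcher case are the three problems raised in the introduction of \cite{BB13}. Our main result, Theorem \ref{main}, settles the first one: the formula of \cite{BB13} holds under (\ref{standing}) alone. Theorem \ref{sharp} and Proposition \ref{bott} answer the other two under additional conditions.

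The earlier proofs use moment conditions to prevent a large population from collapsing in one generation. Under (\ref{standing}) such collapses do occur. The new point is that they are already counted in the rate $\varrho$ at which the population stays bounded and alive. This yields, with no hypothesis, exactly the integrability that the upper bound requires (Lemma \ref{key}).

\section{Preliminaries}
For $r\geq0$ and $x\in\R$, let
$$\psi(r):=-\log\E[e^{-rX}]\in[-\infty,\infty),\qquad \Lambda(x):=\sup_{r\geq0}\{\psi(r)-rx\}.$$
We recall some standard facts \cite[Section 2.2.1]{DZ}. The function $\psi$ is concave and upper semicontinuous, with $\psi(0)=0$. If $\psi(r)=-\infty$ for all $r>0$, then $\Lambda\equiv0$. Otherwise $\psi'(0+)=\E[X]$, and in the interior of its domain $\psi$ is smooth and
\begin{equation}\label{legendre}
\Lambda(\psi'(r))=\psi(r)-r\psi'(r).
\end{equation}
The function $\Lambda$ is convex and nonincreasing, and vanishes on $[\E[X],\infty)$. Let $\ux$ be the essential infimum of $X$. Then $\Lambda$ is finite and continuous on $(\ux,\infty)$, infinite on $(-\infty,\ux)$, and $\Lambda(\ux)=-\log\P(X=\ux)$ if $\ux$ is finite. The lower bound in Cram\'er's theorem needs no moment condition \cite[Theorem 2.2.3]{DZ}: for every real $x\leq\E[X]$ and $\eps>0$,
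\begin{equation}\label{cramer}
\liminf_{n\to\infty}\tfrac1n\log\P(|S_n-xn|<\eps n)\geq-\Lambda(x).
\end{equation}

We turn to the probability of staying bounded and alive. Write $\Pi(y,z)=\P_y(Z_1=z)$ for $y,z\geq1$. Suppose first that $\P_1(Z_1=0)>0$. As in \cite{BB14}, let
$$\I:=\{j\geq1:\ \P(Q(0)>0,\,Q(j)>0)>0\},\qquad z_0:=\min\I,$$
and let $Cl(\I)$ be the set of positive integers that $Z$ can reach from $\I$. For $j\in\I$ and $y\geq1$, we have $\Pi(y,j)\geq\E[Q(j)Q(0)^{y-1}]>0$. So $Cl(\I)$ is a closed, irreducible and aperiodic class for $\Pi$. By supermultiplicativity, there is $\varrho\in[0,\infty)$ such that
\begin{equation}\label{fekete}
\lim_{n\to\infty}\tfrac1n\log\Pi^n(y,z)=-\varrho\quad(y,z\in Cl(\I)),\qquad \Pi^n(z_0,z_0)\leq e^{-\varrho n}.
\end{equation}
Almost surely, either $Q(0)=0$ or $Q$ gives no mass to $\{1,\ldots,z_0-1\}$. Hence
\begin{equation}\label{floor}
Z_1=0\quad\text{or}\quad Z_1\geq\min(Z_0,z_0)\qquad\text{a.s.},
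\end{equation}
and $\Pi(y,y)=\E[Q(1)^y]$ for $y<z_0$.

If $\P_1(Z_1=0)=0$, we set $\varrho=\infty$. In both cases we define
$$\varrho_k:=\min\big\{\varrho,\ -\log\E[Q(1)^k]\big\},\qquad k\geq1.$$
When extinction is possible and $k\geq z_0$, we have $\E[Q(1)^k]\leq\Pi(z_0,z_0)\leq e^{-\varrho}$, so $\varrho_k=\varrho$. This covers every $k\in Cl(\I)$. Also, $\varrho_k=\infty$ exactly in the B\"ottcher case $\P_1(Z_1\geq2)=1$. The process can stay at $k$, or jump to $z_0$ when extinction is possible. Thus, for $j=k$ or $j=z_0$,
\begin{equation}\label{wait}
\liminf_{n\to\infty}\tfrac1n\log\P_k(Z_n=j)\geq-\varrho_k.
\end{equation}

Collapses of the population are measured by
$$M_r(z):=\E_z\big[(z/Z_1)^r;\,Z_1>0\big].$$
By the law of large numbers, $Z_1/z$ converges in law to $e^X$ under $\P_z$ as $z\to\infty$. Fatou's lemma and uniform integrability then show that
\begin{equation}\label{ui}
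\sup_zM_{r'}(z)<\infty\quad\Longrightarrow\quad \psi(r')>-\infty\ \text{ and }\ \lim_{z\to\infty}M_r(z)=e^{-\psi(r)}\ \text{ for }0<r<r'.
\end{equation}

The next result is proved in Sections \ref{secupper} and \ref{secreturn}. The bound (i), and sufficient conditions for $\varrho>0$, were obtained under additional assumptions in \cite[Proposition 2.2]{BB14}.
\begin{prop}\label{proprho}
(i) For every $k\geq1$, $\varrho_k\leq\Lambda(0)$.

(ii) If $\P_1(Z_1=0)>0$, then $\varrho>0$ if and only if $\sup_zM_r(z)<\infty$ for some $r>0$.
\end{prop}
We define the critical exponent
$$r_k:=\inf\{r\geq0:\ \psi(r)\geq\varrho_k\}\in[0,\infty].$$
By upper semicontinuity, $r_k=0$ if and only if $\varrho_k=0$. Suppose that $\varrho_k>0$. Since $\psi$ is concave and $\sup\psi=\Lambda(0)\geq\varrho_k$,
\begin{equation}\label{increasing}
\psi\text{ is finite and }\psi'>0\text{ on }(0,r_k),\qquad \psi(r)\uparrow\varrho_k\ \text{ as }r\uparrow r_k.
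\end{equation}
We then set $\theta_k:=\lim_{r\uparrow r_k}\psi'(r)\geq0$.

\section{Lower large deviations}
The rate function of \cite{BB13} is
$$\chi(\theta,\varrho_k,\Lambda)=\inf_{t\in[0,1]}\big\{t\varrho_k+(1-t)\Lambda(\theta/(1-t))\big\},$$
where $0\cdot\infty=0$ and the second term is $0$ for $t=1$. It vanishes if $\varrho_k=0$. For $\varrho_k>0$ and $\theta>0$, we check in Section \ref{secmain} that
\begin{equation}\label{dual}
\chi(\theta,\varrho_k,\Lambda)=\sup_{0\leq r<r_k}\{\psi(r)-r\theta\}=
\begin{cases}\varrho_k-r_k\theta&\text{if }r_k<\infty\text{ and }\theta\leq\theta_k,\\ \Lambda(\theta)&\text{otherwise.}\end{cases}
\end{equation}
Without extinction, this form appears in \cite{GLM17}.

\subsection{Main results}
\begin{theo}\label{main}
Assume only (\ref{standing}), and let $k\geq1$.

(i) For every $\theta>0$,
$$\lim_{n\to\infty}\tfrac1n\log\P_k(1\leq Z_n\leq e^{\theta n})=-\chi(\theta,\varrho_k,\Lambda),$$
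unless $k\geq2$ and $\P_1(Z_1\geq e^\theta)=1$, in which case the probability is zero for all $n$.

(ii) If $k_n\to\infty$ and $\log k_n=o(n)$, then $\lim_{n\to\infty}\frac1n\log\P_k(1\leq Z_n\leq k_n)=-\varrho_k$.

(iii) For every $r>0$, $\lim_{n\to\infty}\frac1n\log\E_k[Z_n^{-r};Z_n>0]=-\psi(r\wedge r_k)$.
\end{theo}
The trivial exception in (i) has to be stated: if $Q=\delta_2$, $k=2$ and $\theta=\log2$, the event is empty while $\Lambda(\theta)=0$. We also note that (\ref{standing}) does not imply that the process survives with positive probability. The theorem holds regardless.

For linear fractional laws, the rate function is explicit. The following corollary removes the integrability conditions from \cite[Corollary 3.3]{BB13}.
\begin{cor}\label{lf}
Assume that the generating function of $Q$ has a.s.\ the form $1-(1-s)/(m_Q^{-1}+\beta_Q(1-s))$. Then $\varrho_1=\sup_{0\leq r\leq1}\psi(r)$ and, for every $\theta>0$,
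$$\lim_{n\to\infty}\tfrac1n\log\P_1(1\leq Z_n\leq e^{\theta n})=-\sup_{0\leq r\leq1}\{\psi(r)-r\theta\}.$$
\end{cor}

To go beyond the logarithmic scale, we use the following condition.
\begin{ann}\label{ass}
For all $a\in\R$ and $d>0$, $\P(X\in a+d\Z)<1$. Moreover, $\E_1[(Z_1/m_{Q_1})^p]<\infty$ for some $p\in(1,2]$.
\end{ann}
We denote by $\Phi$ the standard normal distribution function.
\begin{theo}\label{sharp}
Let Assumption \ref{ass} hold and let $k\geq1$.

(i) Let $0<r<r_k$, $\theta=\psi'(r)$ and $\sigma^2=-\psi''(r)$. Then $c_k(r):=\lim_n e^{n\psi(r)}\E_k[Z_n^{-r};Z_n>0]$ exists in $(0,\infty)$, and
$$\P_k(1\leq Z_n\leq e^{\theta n})\sim\frac{c_k(r)}{r\sigma\sqrt{2\pi n}}\,e^{-n\Lambda(\theta)}.$$

(ii) Suppose that $\P_1(Z_1=0)=0$ or $k\in Cl(\I)$, that $0<r_k<\infty$ and $\theta_k>0$, and that
\begin{equation}\label{beyond}
\sup_zM_{r'}(z)<\infty\quad\text{for some }r'>r_k.
\end{equation}
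Let $\sigma^2=-\psi''(r_k)$. Then $c_k:=\lim_n n^{-1}e^{n\varrho_k}\E_k[Z_n^{-r_k};Z_n>0]$ exists in $(0,\infty)$. If $x_n\to\infty$ and $(n\theta_k-x_n)/(\sigma\sqrt n)\to a\in(-\infty,\infty]$, then
$$\P_k(1\leq Z_n\leq e^{x_n})\sim\frac{c_k\,\Phi(a)}{r_k\theta_k}\,e^{r_kx_n-n\varrho_k}.$$
Moreover, $e^{n\varrho_k}\P_k(Z_n=j)$ has a positive finite limit for every $j\geq1$ that can be reached from $k$.
\end{theo}
Thus the factor in front of $e^{-n\chi}$ is of order $n^{-1/2}$ for $\theta_k<\theta<\E[X]$. It is asymptotically constant for $0<\theta<\theta_k$, and this constant is halved at $\theta=\theta_k$. Part (i) is a statement of the type obtained by Shklyaev \cite{Sh}. We include it because it comes from the same proof and holds down to the exact threshold $\theta_k$. To our knowledge, the equivalent for $\P_k(1\leq Z_n\leq e^{x_n})$ in (ii) is new outside the linear fractional family.

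Condition (\ref{beyond}) holds automatically without extinction. In general it follows from $\E[(1-Q(0))^{-r'}]<\infty$. Indeed, given $Q$, the variable $Z_1$ is at least the number $B$ of individuals having a child, which is binomial with parameters $z$ and $q=1-Q(0)$. Chernoff's bound gives $\E[(zq/B)^{r'};B>0\,|\,Q]\leq2^{r'}+(zq)^{r'}e^{-zq/8}$, which is bounded.

In particular, suppose that $1/(1-Q(0))$ has moments of all orders, that $\varrho_k<\infty$, and that $k$ is as in (ii). Then $r_k>0$ by Proposition \ref{proprho}, and $r_k=\infty$ forces $\theta_k=0$. So Theorem \ref{sharp} covers every $\theta\in(0,\E[X])$. We do not claim that the hypotheses of Theorem \ref{sharp} are optimal.

In the B\"ottcher case, the rate function is infinite for $\theta<\ux$, and the decay is described as follows.
\begin{prop}\label{bott}
Let $\mu:=\min\{j:\P_1(Z_1=j)>0\}$. Assume that $\mu\geq2$ and that $\operatorname{ess\,sup}\sum_{j>K}jQ(j)\to0$ as $K\to\infty$. Then, for $k\geq1$ and $\log\mu<\theta<\ux$,
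$$\lim_{n\to\infty}\tfrac1n\log\big(-\log\P_k(Z_n\leq e^{\theta n})\big)=\frac{\ux-\theta}{\ux-\log\mu}\,\log\mu.$$
\end{prop}
Here the uniform integrability cannot be dropped. Let $Q=(1-4^{-N})\delta_2+4^{-N}\delta_{2+4^N}$, where $\P(N=n)=cn^{-2}$ for $n\geq1$. Then $m_Q=3$, while $\P_1(Z_n=2^n)\geq(cn^{-2})^n(1-4^{-n})^{2^n}=e^{-O(n\log n)}$.

\subsection{Interpretation}
The function $\chi$ corresponds to the strategy identified in \cite{BaBe,BB13}. The population stays bounded during $tn$ generations, at a cost $\varrho_k$ per generation, and then grows in an atypical environment. Without moment conditions there is a competing strategy: the population grows freely and then collapses.

Here is a heuristic reason why this does not improve the rate. Suppose that, at some population size, a collapse by a large factor $e^d$ has probability $e^{-sd}$, with $s<r<r_k$. The population can recover in $T=d/\psi'(r)$ generations. By (\ref{legendre}), the recovery costs $T\psi(r)-rd$. The whole loop then costs less than $\psi(r)<\varrho$ per generation, and repeating it keeps the population bounded. This contradicts the definition of $\varrho$. Hence collapses cost at least $r_k$ per unit of $\log Z$, and $-r_k$ is the steepest slope of $\chi$. Collapses may change the value of $\varrho$, but they leave the formula intact.

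\subsection{Application to Kimmel's model}
In the model of cell infection studied in \cite{Ban,BB13}, parasites reproduce with a law $(p_j)$ of finite mean $\bar m$. When a cell divides, each parasite goes to the first daughter with probability $U$. The variable $U\in(0,1)$ is drawn independently for each cell and is distributed as $1-U$. Starting from one parasite, the expected number of cells of generation $n$ that contain between $1$ and $e^{\theta n}$ parasites is $2^n\P_1(1\leq Z_n\leq e^{\theta n})$, for a BPRE with $X=\log(\bar mU)$.

By Theorem \ref{main}, this number is $\exp(n\log2-n\chi(\theta,\varrho,\Lambda)+o(n))$ as soon as $\E[\log(\bar mU)]>0$. No further condition on $(p_j)$ or on the asymmetry of the sharing is needed.

\section{Proof of lower large deviations}
We start with the lower bound, which follows the strategy of \cite{BaBe,BB13}. We use the law of large numbers on blocks of generations in place of the martingale limit. We then prove the upper bound and combine the two.

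\subsection{Proof of the lower bound}
\begin{lemma}\label{block}
Let $x\leq\E[X]$ be real with $\Lambda(x)<\infty$, and let $\eps>0$ and $b\geq1$. There exist $\ell,y_0\geq1$ such that, for all $y\geq y_0$,
$$\P_y\big(|\log(Z_\ell/y)-x\ell|\leq\eps\ell,\ \ Z_1,\ldots,Z_\ell>b\big)\geq e^{-(\Lambda(x)+\eps)\ell}.$$
\end{lemma}
\begin{proof}
By (\ref{cramer}), choose $\ell$ with $\P(|S_\ell-x\ell|<\eps\ell)>e^{-(\Lambda(x)+\eps)\ell}$. Given $\mathcal E$, the variable $Z_i$ is a sum of $y$ i.i.d.\ variables with mean $e^{S_i}\in(0,\infty)$. So $Z_i/y\to e^{S_i}$ in probability as $y\to\infty$, for each $i\leq\ell$. We conclude by Fatou's lemma.
\end{proof}

\begin{lemma}\label{growth}
For $j\geq1$ and $0<x<x'$,
$$\liminf_{n\to\infty}\tfrac1n\log\P_j\big(Z_1,\ldots,Z_n>j,\ \ Z_n\leq e^{x'n}\big)\geq-\Lambda(x).$$
\end{lemma}
\begin{proof}
We may assume that $\Lambda(x)<\infty$ and $x\leq\E[X]$. Take $\eps<\min(x,x'-x)$, and $\ell,y_0$ from Lemma \ref{block} with $b=j$. By supercriticality, $\P_1(Z_1=d)>0$ for some $d\geq2$, and then $\Pi(y,dy)>0$ for all $y$. Fix $i_0$ with $d^{i_0}\geq y_0$, and write $n=i+N\ell$ with $i_0\leq i<i_0+\ell$.

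With probability bounded below, the process visits $dj,d^2j,\ldots,d^ij$ in the first $i$ generations. We then require the event of Lemma \ref{block} in $N$ successive blocks. Since $x>\eps$, each block ends above $y_0$. The probability is at least $c\,e^{-(\Lambda(x)+\eps)n}$, and $Z_n\leq d^ije^{(x+\eps)n}\leq e^{x'n}$ for large $n$. Let $\eps\to0$.
\end{proof}

Now let $0<\theta'<\theta$ and $t\in[0,1)$. Use (\ref{wait}) up to time $\lfloor tn\rfloor$. Afterwards, use Lemma \ref{growth} with $x=\theta'/(1-t)<x'<\theta/(1-t)$. For $t=1$, use (\ref{wait}) alone. Optimizing over $t$ gives
\begin{equation}\label{lower}
\liminf_{n\to\infty}\tfrac1n\log\P_k(1\leq Z_n\leq e^{\theta n})\geq-\chi(\theta',\varrho_k,\Lambda)\qquad(0<\theta'<\theta).
\end{equation}

\subsection{Proof of the upper bound}\label{secupper}
For $\lambda>0$ and $b\geq1$, we introduce the Green function
$$h(z)=h_{\lambda,b}(z):=\sum_{n\geq0}\lambda^{-n}\,\P_z(1\leq Z_n\leq b),\qquad z\geq1.$$
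Such functions are the usual tool for the spectral radius of a nonnegative matrix \cite{VJ}. Here the branching property adds a regularity estimate.

\begin{lemma}\label{green}
We have $\Pi h\leq\lambda h$ and
\begin{equation}\label{mono}
h(y)\geq\frac yz\,h(z)\qquad(1\leq y\leq z).
\end{equation}
If $\P_1(Z_1=0)>0$, $\lambda>e^{-\varrho}$ and $b\geq z_0$, then $0<h(z)<\infty$ for all $z\geq z_0$.
\end{lemma}
\begin{proof}
The first inequality is the Markov property.

Under $\P_z$, $Z_n$ is the sum of the sizes of $z$ exchangeable families, and the first $y$ families form a process with law $\P_y$. On $\{1\leq Z_n\leq b\}$, at least one family is alive. By exchangeability, one of the first $y$ is alive with conditional probability at least $y/z$. Hence $\P_y(1\leq Z_n\leq b)\geq(y/z)\P_z(1\leq Z_n\leq b)$, which gives (\ref{mono}).

Finally, $h(z)\geq\lambda^{-1}\Pi(z,z_0)>0$. By (\ref{fekete}),
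$$\P_{z_0}(1\leq Z_n\leq b)\,\min_{y\leq b}\Pi(y,z_0)\leq\Pi^{n+1}(z_0,z_0)\leq e^{-\varrho n}.$$
So $h(z_0)<\infty$, and (\ref{mono}) extends this to $z\geq z_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proprho} (i)]
Without extinction, $X\geq0$ and $e^{-\Lambda(0)}=\P(X=0)=\P(Q(1)=1)\leq\E[Q(1)^k]$.

Suppose now that $\P_1(Z_1=0)>0$, and take $\lambda>e^{-\varrho}$ and $b=z_0$. For $y\geq z_0$, Lemma \ref{green} gives $\lambda^\ell h(y)\geq h(y)\E_y[Z_\ell/y;Z_\ell\leq y]$, that is,
\begin{equation}\label{loop}
\lambda^\ell\geq\E_y[Z_\ell/y;\ Z_\ell\leq y].
\end{equation}
If $\P(X<0)>0$, apply Lemma \ref{block} with $x=-\eps>\ux$. We get $-\log\lambda\leq\Lambda(-\eps)+3\eps$, which tends to $\Lambda(0)$ as $\eps\to0$.

If $X\geq0$ a.s., then $e^{-\Lambda(0)}=\P(X=0)$. We use Feige's inequality \cite[Theorem 1]{Fe}: a sum of $y$ independent nonnegative variables with mean $1$ is smaller than $y+1$ with probability at least $1/13$. Together with the law of large numbers, it shows that for fixed $\ell$ and large $y$,
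$$\P_y(y/2\leq Z_\ell\leq y)\geq\P(X=0)^\ell/14.$$
Then (\ref{loop}) gives $\lambda^\ell\geq\P(X=0)^\ell/28$. Letting $\ell\to\infty$, we get $-\log\lambda\leq\Lambda(0)$ again.

In both cases, we conclude by letting $\lambda\downarrow e^{-\varrho}$.
\end{proof}

The next lemma replaces all the moment assumptions.
\begin{lemma}\label{key}
If $0<r<r_k$, then $\sup_zM_r(z)<\infty$. If moreover $\P_1(Z_1=0)>0$, then $h_{\lambda,b}$ is bounded on $[z_0,\infty)$ for all $\lambda>e^{-\varrho}$ and $b\geq z_0$.
\end{lemma}
\begin{proof}
Without extinction $M_r\leq1$, so we assume that $\P_1(Z_1=0)>0$. We have $\psi(r)<\varrho_k\leq\varrho$. Since $h$ is nonincreasing in $\lambda$, it suffices to consider $\lambda\in(e^{-\varrho},e^{-\psi(r)})$.

Let $x=\psi'(r)$, which is positive by (\ref{increasing}). By (\ref{legendre}), $\Lambda(x)+rx<-\log\lambda$. So we can choose $\eps>0$ such that
$$\Lambda(x)+3\eps+r(x+\eps)\leq-\log\lambda.$$
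Take $\ell$ and $y_0$ from Lemma \ref{block}, and put $A=e^{(x+\eps)\ell}>1$. We increase $y_0$ so that $y_0\geq z_0$ and $Ay_0\geq y_0+1$.

Let $y\geq y_0$ and $y'=\lfloor Ay\rfloor>y$. On the event of Lemma \ref{block}, $e^{-2\eps\ell}y'\leq Z_\ell\leq y'$. On this event, (\ref{mono}) gives $h(Z_\ell)\geq e^{-2\eps\ell}h(y')$. Therefore
$$h(y)\geq\lambda^{-\ell}\,\Pi^\ell h(y)\geq\lambda^{-\ell}e^{-(\Lambda(x)+3\eps)\ell}\,h(y')\geq A^rh(y').$$
Thus the function $g(z):=z^rh(z)$ satisfies $g(y')\leq g(y)$. By (\ref{mono}), it also satisfies
\begin{equation}\label{gmono}
g(z)\leq(z/y)^{1+r}g(y)\qquad(y\leq z).
\end{equation}
Given $z\geq y\geq y_0$, iterate the map $y\mapsto\lfloor Ay\rfloor$ and let $\bar y$ be the last iterate not exceeding $z$. Then $z\leq A\bar y$, so $g(z)\leq A^{1+r}g(\bar y)\leq A^{1+r}g(y)$. Using (\ref{gmono}) once more when $y<y_0$, we obtain, with $K=(Ay_0)^{1+r}$,
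\begin{equation}\label{decay}
(z/y)^r\leq K\,\frac{h(y)}{h(z)}\qquad(z_0\leq y\leq z).
\end{equation}
Taking $y=z_0$ shows that $h$ is bounded on $[z_0,\infty)$.

For $z\geq z_0$, (\ref{floor}) allows us to take $y=Z_1$ in (\ref{decay}) on the event $\{1\leq Z_1\leq z\}$. Hence
$$M_r(z)\leq1+K\,\frac{\Pi h(z)}{h(z)}\leq1+K\lambda.$$
For $z<z_0$, we simply have $M_r(z)\leq z_0^r$.
\end{proof}

It remains to separate bounded and large populations, as is done in \cite{BaBe,BB13} and in the appendix of \cite{BD}.
\begin{lemma}\label{harm}
If $0<r<r_k$, then $\limsup_{n\to\infty}\frac1n\log\E_k[Z_n^{-r};Z_n>0]\leq-\psi(r)$.
\end{lemma}
\begin{proof}
Fix $\lambda>e^{-\psi(r)}$, so that $\lambda>e^{-\varrho_k}$. By Lemma \ref{key} and (\ref{ui}), $M_r$ is bounded by some constant $K$, and $M_r(z)\leq\lambda$ for all $z$ above some $b$. We take $b\geq k$, and also $b\geq z_0$ if extinction is possible. Then
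$$\E_z[Z_1^{-r};Z_1>0]\leq\lambda z^{-r}+K\mathbf 1_{\{z\leq b\}},$$
and iterating gives
$$\E_k[Z_n^{-r};Z_n>0]\leq\lambda^n+K\sum_{i<n}\lambda^{n-1-i}\,\P_k(1\leq Z_i\leq b)\leq\lambda^n\big(1+K\lambda^{-1}h(k)\big).$$

We have to check that $h(k)<\infty$. Put $z_1=z_0$ if extinction is possible, and $z_1=b+1$ otherwise. Then $h$ is bounded on $[z_1,\infty)$, by Lemma \ref{key} in the first case and because it vanishes there in the second.

Let $k\leq j<z_1$. From $j$, the process cannot move to $\{1,\ldots,j-1\}$, and $\Pi(j,j)=\E[Q(1)^j]\leq e^{-\varrho_k}<\lambda$. Decomposing at the first exit from $j$, we get
$$h(j)\leq\frac{1+\lambda^{-1}\sup_{z>j}h(z)}{1-\Pi(j,j)/\lambda}.$$
A downward induction on $j$ gives $h(k)<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{secmain}
We first check (\ref{dual}). Let $\varrho_k>0$, and call $\Psi(\theta)$ the supremum in (\ref{dual}). For $r<r_k$ and $t\in[0,1]$,
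$$t\varrho_k+(1-t)\Lambda(\theta/(1-t))\geq t\varrho_k+(1-t)\psi(r)-r\theta\geq\psi(r)-r\theta.$$
So $\chi\geq\Psi$. If $r_k=\infty$ or $\theta\geq\theta_k$, concavity of $\psi$ gives $\Psi(\theta)=\Lambda(\theta)$, which is the value at $t=0$. If $r_k<\infty$ and $\theta\leq\theta_k$, then $\Psi(\theta)=\varrho_k-r_k\theta$. In particular $\Lambda(\theta_k)=\varrho_k-r_k\theta_k$, and $\Psi(\theta)$ is the value at $t=1-\theta/\theta_k$. This proves (\ref{dual}).

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
The upper bounds are trivial if $\varrho_k=0$. Otherwise, we use
$$\P_k(1\leq Z_n\leq y)\leq y^r\,\E_k[Z_n^{-r};Z_n>0]$$
and Lemma \ref{harm}. We conclude by (\ref{dual}) for (i), and by letting $r\uparrow r_k$ for (ii). The lower bound in (ii) is (\ref{wait}).

The lower bound in (i) follows from (\ref{lower}) whenever $\chi$ is left-continuous at $\theta$. If $\varrho_k<\infty$, then $\chi$ is finite and convex on $(0,\infty)$, hence continuous. If $\varrho_k=\infty$, then $\chi=\Lambda$, and the only remaining case is $\theta=\ux$ with $q:=\P(X=\theta)>0$. There $\Lambda(\theta)=-\log q$. Let $\mu=\min\{j:\P_1(Z_1=j)>0\}$, so that $2\leq\mu\leq e^\theta$.

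If $\mu<e^\theta$, choose $\ell$ with $2k\mu^\ell\leq e^{\theta\ell}$. Require that $Z_\ell=k\mu^\ell$ and $X_{\ell+1}=\cdots=X_n=\theta$. Markov's inequality gives $\P_k(Z_n\leq e^{\theta n})\geq\frac12\P_k(Z_\ell=k\mu^\ell)\,q^{n-\ell}$, as required.

If $\mu=e^\theta$, then $X=\theta$ means $Q=\delta_\mu$, so $\P_1(Z_n\leq e^{\theta n})\geq q^n$. For $k\geq2$ we are in the excluded case, where $Z_n\geq ke^{\theta n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
For $r<r_k$, the upper bound is Lemma \ref{harm}. The lower bound follows from Lemma \ref{growth} with $x=\psi'(r)$ and $x'\downarrow x$, together with (\ref{legendre}).

For $r\geq r_k$, we have $\psi(r_k)=\varrho_k$, and the lower bound is (\ref{wait}). The upper bound is trivial if $r_k=0$. Otherwise, bound $Z_n^{-r}$ by $Z_n^{-s}$ and let $s\uparrow r_k$.
\end{proof}

\subsection{The linear fractional case}
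\begin{proof}[Proof of Corollary \ref{lf}]
Since $Q(1)>0$ a.s., we have $\varrho_1=-\lim\frac1n\log\P_1(Z_n=1)$. Linear fractional functions are stable under composition, and differentiating at $0$ gives the classical identity
$$\P_1(Z_n=1\,|\,\mathcal E)=e^{-S_n}\,\P_1(Z_n>0\,|\,\mathcal E)^2.$$
The right-hand side is at most $e^{-S_n}\min(1,e^{S_n})^2\leq e^{-rS_n}$ for $r\in[0,1]$. So $\varrho_1\geq\sup_{[0,1]}\psi$. If this supremum is $\Lambda(0)$, equality follows from Proposition \ref{proprho} (i).

Otherwise, $\psi$ is finite beyond $1$ and $\psi'(1)>0$. As in \cite{Bo}, let $\w\P$ be obtained by biasing the law of each $Q_i$ by $e^{-X_i}$. The process is still supercritical under $\w\P$, so Lemma \ref{growth} with $x=\w\E[X]$ gives $\w\P_1(Z_n>0)=e^{-o(n)}$. By Jensen's inequality, $\P_1(Z_n=1)\geq e^{-n\psi(1)}\w\P_1(Z_n>0)^2$. Hence $\varrho_1\leq\psi(1)$.

In both cases, $r_1$ is the first point where $\psi$ attains its maximum over $[0,1]$. We conclude by Theorem \ref{main} and (\ref{dual}).
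\end{proof}

\subsection{The B\"ottcher case}
\begin{proof}[Proof of Proposition \ref{bott}]
The argument is the one suggested by the Galton-Watson case \cite{FW}: the first generations have the minimal number of children. Let $t_0=(\ux-\theta)/(\ux-\log\mu)$. For $t\in(0,1)$, put $j=\lceil tn\rceil$.

Let $t>t_0$, and choose $\eps>0$ with $t\log\mu+(1-t)(\ux+\eps)<\theta$. By Jensen's inequality,
$$\P_k(Z_j=k\mu^j)=\prod_{i<j}\E\big[Q(\mu)^{k\mu^i}\big]\geq\P_1(Z_1=\mu)^{k\mu^j}.$$
Require in addition that $X_i\leq\ux+\eps$ for $j<i\leq n$. Markov's inequality then shows that $Z_n\leq e^{\theta n}$ with conditional probability at least $1/2$, for large $n$. Thus $-\log\P_k(Z_n\leq e^{\theta n})=O(\mu^{tn})$.

Let $t<t_0$, and choose $\eps>0$ with $t\log\mu+(1-t)(\ux-\eps)>\theta$. For $K$ large, $\sum_i\min(i,K)Q(i)\geq e^{\ux-\eps/2}$ a.s. Hoeffding's inequality for the offspring numbers truncated at $K$ gives $c>0$ such that $\P_z(Z_1\leq ze^{\ux-\eps})\leq e^{-cz}$ for all $z$. We always have $Z_i\geq\mu^j$ for $i\geq j$. For large $n$, the event $\{Z_n\leq e^{\theta n}\}$ forces $Z_{i+1}\leq Z_ie^{\ux-\eps}$ for some $i\in[j,n)$. So its probability is at most $n\exp(-c\mu^{tn})$.
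\end{proof}

\section{Proof of the exact equivalents}
We first study the returns of $Z$ to its initial state. We then compare an excursion of $\log Z$ with the random walk, one generation at a time. In this section, $C$ denotes constants that do not depend on $n$, on $z$ or on the indices of summation.

\subsection{Returns to the initial state}\label{secreturn}
Let $\tau:=\inf\{n\geq1:Z_n=k\}$ and $u_n:=e^{n\varrho_k}\P_k(Z_n=k)$. The next lemma is an $R$-positivity statement in the sense of \cite{VJ}. It does not use Assumption \ref{ass}.

\begin{lemma}\label{taboo}
Suppose that $\P_1(Z_1=0)=0$ or $k\in Cl(\I)$. Let $0<r<r'$ satisfy $\sup_zM_{r'}(z)<\infty$ and $\psi(r)>\varrho_k$. Then
\begin{equation}\label{gap}
\limsup_{n\to\infty}\tfrac1n\log\E_k[Z_n^{-r};\,Z_n>0,\,\tau\geq n]<-\varrho_k.
\end{equation}
Moreover, $\E_k[e^{\varrho_k\tau};\tau<\infty]=1$, and $u_n$ converges to some $u\in(0,\infty)$.
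\end{lemma}
\begin{proof}
Without extinction, $\tau\in\{1,\infty\}$, $\P_k(\tau=1)=e^{-\varrho_k}$ and $u_n=1$. For $n\geq2$, the expectation in (\ref{gap}) is at most $\E_{k+1}[Z_{n-1}^{-r}]$. By Theorem \ref{main} (iii), this decays at rate $\psi(r)$ or $\varrho_{k+1}$. So it suffices to show that $\varrho_{k+1}>\varrho_k$. If this fails, then $Q(1)\in\{0,1\}$ a.s., and $e^{-\varrho_k}=\P(X=0)\leq e^{-\psi(r)}$, a contradiction.

Now let $k\in Cl(\I)$, so that $\varrho_k=\varrho$. By (\ref{ui}), there are $\lambda<e^{-\varrho}$ and $b\geq k$ such that $M_r(z)\leq\lambda$ for $z>b$. Let $B=Cl(\I)\cap[1,b]$ and $T=\inf\{n\geq1:Z_n\in B\}$. For $y\in B$, we have $\E_y[Z_n^{-r};Z_n>0,T\geq n]\leq C\lambda^n$. Therefore, for $0<s<1/\lambda$,
$$a(s):=\max_{y\in B}\sum_{n\geq1}s^n\,\E_y[Z_n^{-r};Z_n>0,T\geq n]<\infty.$$
For such $s$, the matrix $A_s(y,z):=\E_y[s^T;T<\infty,Z_T=z]$, indexed by $B$, has finite entries, is irreducible, and is continuous in $s$. For $s<e^{\varrho}$, (\ref{fekete}) gives
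$$\sum_jA_s^j(y,z)=\sum_ns^n\Pi^n(y,z)<\infty.$$
So the spectral radius of $A_s$ is less than $1$ for $s<e^\varrho$, and at most $1$ for $s=e^\varrho$.

Let $\bar A_s$ be $A_s$ with the column $k$ replaced by zeros. By the Perron--Frobenius theorem, decreasing an entry of an irreducible nonnegative matrix strictly decreases its spectral radius. So the spectral radius of $\bar A_s$ is less than $1$ at $s=e^\varrho$. By continuity, the same holds for some $s\in(e^\varrho,1/\lambda)$. For this $s$, a decomposition at the last visit to $B$ before time $n$ gives
$$\sum_{n\geq1}s^n\,\E_k[Z_n^{-r};Z_n>0,\tau\geq n]\leq a(s)\sum_{j\geq0}\sum_{y\in B}\bar A_s^j(k,y)<\infty.$$
This proves (\ref{gap}).

In particular, $G(s):=\E_k[s^\tau;\tau<\infty]$ is finite in a neighborhood of $e^\varrho$. The series $\sum_ns^n\Pi^n(k,k)=\sum_jG(s)^j$ has radius of convergence $e^\varrho$, so $G(e^\varrho)=1$. Thus $(u_n)$ is an aperiodic renewal sequence with finite mean inter-arrival time. It converges to a positive limit by the discrete renewal theorem.
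\end{proof}

\begin{proof}[Proof of Proposition \ref{proprho} (ii)]
If $\varrho>0$, apply Lemma \ref{key} with $k=z_0$. Conversely, suppose that $\sup_zM_{r'}(z)<\infty$ and $\varrho=0$. By (\ref{ui}) and $\E[X]>0$, we have $\psi(r)>0$ for small $r>0$. Lemma \ref{taboo} with $k=z_0$ then gives $\P_k(\tau<\infty)=1$. This contradicts $\P_k(Z_1=0)>0$.
\end{proof}

\subsection{Comparison with the random walk}
We treat both parts of Theorem \ref{sharp} together. In case (i), $r\in(0,r_k)$ is given, and we set $\tau=\infty$. In case (ii), $r=r_k$ and $\tau$ is the return time to $k$. In both cases, $\theta:=\psi'(r)$ is positive, and $\sup_zM_{r'}(z)<\infty$ for some $r'>r$, by Lemma \ref{key} or (\ref{beyond}). Moreover, for every $\delta>0$,
\begin{equation}\label{faster}
\limsup_{n\to\infty}\tfrac1n\log\E_k[Z_n^{-r-\delta};Z_n>0,\tau\geq n]<-\psi(r).
\end{equation}
In case (i), this follows from Theorem \ref{main} (iii). In case (ii), it follows from Lemma \ref{taboo} applied with an exponent slightly larger than $r_k$.

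Under $\w\P$, let $S$ be the random walk whose steps have law $e^{\psi(r)-rx}\P(X\in dx)$. These steps are non-lattice, with mean $\theta$ and variance $\sigma^2$. For a bounded Lipschitz function $F$ on $\R$, put
$$\|F\|=\sup|F|+\mathrm{Lip}(F),\qquad T_mF(y)=\w\E[F(y+S_m)].$$

\begin{lemma}\label{onestep}
There exist $C,\delta>0$ such that, for all $F$ and all $z\geq1$,
$$\Big|\E_z\big[(z/Z_1)^rF(\log Z_1);Z_1>0\big]-e^{-\psi(r)}\,T_1F(\log z)\Big|\leq C\|F\|z^{-\delta}.$$
\end{lemma}
\begin{proof}
Let $D=Z_1/(zm_{Q_1})$. The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum Y_i|^p\leq2\sum\E|Y_i|^p$ for independent centered variables and $1\leq p\leq2$. Applied given $Q_1$, it yields $\E_z|D-1|^p\leq Cz^{1-p}$. Put $\alpha=(p-1)/(2p)$ and $E=\{|D-1|>z^{-\alpha}/2\}$. Then $\P_z(E)\leq Cz^{-(p-1)/2}$.

Outside $E$, we have $Z_1>0$ and
$$(z/Z_1)^rF(\log Z_1)=e^{-rX_1}D^{-r}F(\log z+X_1+\log D).$$
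This differs from $e^{-rX_1}F(\log z+X_1)$ by at most $C\|F\|z^{-\alpha}e^{-rX_1}$. By H\"older's inequality, the contribution of $E$ to the two expectations is at most
$$\|F\|\,\big(M_{r'}(z)^{r/r'}+e^{-\psi(r')r/r'}\big)\,\P_z(E)^{1-r/r'}.\qedhere$$
\end{proof}

Define finite positive measures $\LL_n$ on $\R$ by
$$\LL_n(F):=e^{n\psi(r)}\,\E_k\big[Z_n^{-r}F(\log Z_n);\,Z_n>0,\,\tau>n\big].$$
The following telescoping decomposition is in the spirit of Goldie's implicit renewal theory \cite{Go}.

\begin{lemma}\label{decomp}
There exist finite signed measures $\kappa_i$ and $\eta<1$ such that
$$\LL_n(F)=\sum_{i=0}^n\kappa_i(T_{n-i}F),\qquad|\kappa_i(F)|\leq C\eta^i\|F\|.$$
Moreover, $c:=\sum_{i\geq0}\kappa_i(1)=\lim_n\LL_n(1)$ is positive.
\end{lemma}
\begin{proof}
Set $\kappa_0=\LL_0$ and $\kappa_{n+1}(F)=\LL_{n+1}(F)-\LL_n(T_1F)$. The identity follows by telescoping. The Markov property at time $n$ and Lemma \ref{onestep} give
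$$|\kappa_{n+1}(F)|\leq C\|F\|\,e^{n\psi(r)}\Big(\E_k[Z_n^{-r-\delta};Z_n>0,\tau>n]+\P_k(\tau=n+1)\Big).$$
Since $\P_k(\tau=n)\leq k^{r+\delta}\E_k[Z_n^{-r-\delta};Z_n>0,\tau\geq n]$, the geometric bound follows from (\ref{faster}).

Thus $\LL_n(1)=c+O(\eta^n)$, and $c\geq0$. On the other hand, Lemma \ref{growth} with $j=k$ and $x=\theta$, together with (\ref{legendre}), gives $\LL_n(1)\geq e^{-o(n)}$. This rules out $c=0$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Let $F_0(y)=e^{ry}\mathbf 1_{\{y\leq0\}}$, so that $\int F_0=1/r$ and
\begin{equation}\label{test}
\P_k(1\leq Z_n\leq e^x)=e^{rx}\,\E_k\big[Z_n^{-r}F_0(\log Z_n-x);Z_n>0\big].
\end{equation}
Let $\mathcal F$ be the class of nonnegative Lipschitz functions $F$ such that $(F(y)+|F'(y)|)e^{r|y|}$ is essentially bounded. The function $F_0$ lies between two functions of $\mathcal F$ whose integrals are arbitrarily close. So it suffices to find the asymptotics of the expectation in (\ref{test}) with $F_0$ replaced by some $F\in\mathcal F$. We write $I=\int F$ and $F_x=F(\cdot-x)$.

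We use two classical results, which apply because $F$ is directly Riemann integrable. Stone's local limit theorem \cite{St} states that, as $m\to\infty$,
\begin{equation}\label{llt}
\sup_{x\in\R}\Big|\sqrt m\,\w\E[F(S_m-x)]-\frac{I}{\sigma\sqrt{2\pi}}\,e^{-(x-m\theta)^2/(2\sigma^2m)}\Big|\longrightarrow0.
\end{equation}
The renewal theorem on the line \cite[Section XI.9]{Feller} states that
\begin{equation}\label{renewal}
\sup_{x\in\R}\sum_{m\geq0}\w\E[F(S_m-x)]<\infty,\qquad\lim_{x\to\infty}\sum_{m\geq0}\w\E[F(S_m-x)]=\frac I\theta.
\end{equation}
We apply them also to $e^{-r|y|}$, a multiple of which dominates $F$ and $|F'|$. This gives, uniformly in $x$, in $N$ and in the weights $v_m\in[0,1]$,
\begin{equation}\label{norms}
\|T_mF_x\|\leq\frac{C}{\sqrt{m+1}},\qquad\Big\|\sum_{m=0}^Nv_mT_mF_x\Big\|\leq C.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp} (i)]
Here $c_k(r)=c$. By Lemma \ref{decomp},
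$$\sqrt n\,\LL_n(F_{\theta n})=\sum_{i=0}^n\kappa_i\big(\sqrt n\,T_{n-i}F_{\theta n}\big).$$
By (\ref{norms}), the $i$-th term is bounded by $C\eta^i\sqrt{n/(n-i+1)}\leq C\eta^i\sqrt{i+1}$. For fixed $i$, the function $\sqrt n\,T_{n-i}F_{\theta n}$ is uniformly bounded and converges pointwise to $I/(\sigma\sqrt{2\pi})$, by (\ref{llt}). So the sum converges to $cI/(\sigma\sqrt{2\pi})$. We conclude by (\ref{test}) and (\ref{legendre}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (ii)]
Here $\psi(r)=\varrho_k$ and $\theta=\theta_k$. Decomposing at the last visit to $k$, we have for any bounded function $H$
\begin{equation}\label{last}
e^{n\varrho_k}\,\E_k[Z_n^{-r}H(\log Z_n);Z_n>0]=\sum_{m=0}^nu_{n-m}\,\LL_m(H).
\end{equation}
Taking $H=1$ gives $c_k=uc\in(0,\infty)$.

Next take $H=\mathbf 1_{\{\log j\}}$. By (\ref{faster}), $\sum_m\LL_m(H)$ is finite, and it is positive when $j$ can be reached from $k$. Dominated convergence in (\ref{last}) proves the statement on $\P_k(Z_n=j)$.

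Finally, take $H=F_{x_n}$. By Lemma \ref{decomp}, the right-hand side of (\ref{last}) equals
$$\sum_{i=0}^n\kappa_i(V_{n,i}),\qquad\text{where}\quad V_{n,i}:=\sum_{m=0}^{n-i}u_{n-i-m}\,T_mF_{x_n}.$$
By (\ref{norms}), $\|V_{n,i}\|\leq C$. We claim that, for fixed $i$ and $y$,
\begin{equation}\label{claim}
V_{n,i}(y)\longrightarrow u\,\Phi(a)\,I/\theta.
\end{equation}
Dominated convergence then shows that (\ref{last}) tends to $uc\,\Phi(a)I/\theta$, and (\ref{test}) gives the theorem.

To prove (\ref{claim}), we first replace the weights $u_{n-i-m}$ by $u$. For any $J$, (\ref{norms}) bounds the error by $C\sup_{j\geq J}|u_j-u|+O(J/\sqrt n)$. So the error tends to $0$.

Now put $t_m=(m\theta-x_n)/(\sigma\sqrt{x_n/\theta})$. For real $\alpha<\beta$, (\ref{llt}) turns the following sum into a Riemann sum:
$$\sum_{m:\ \alpha\leq t_m\leq\beta}T_mF_{x_n}(y)\longrightarrow\frac I\theta\,\big(\Phi(\beta)-\Phi(\alpha)\big).$$
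By (\ref{renewal}), the sum over all $m\geq0$ tends to $I/\theta$. The terms are nonnegative, so the sum over $\{m:t_m\leq\beta\}$ tends to $\Phi(\beta)I/\theta$ for every $\beta$.

It remains to note that $t_{n-i}\to a$. This holds because $x_n\sim n\theta$ when $a$ is finite, and $x_n\leq n\theta$ for large $n$ when $a=\infty$. This proves (\ref{claim}).
\end{proof}

\end{document}
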